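\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hzero}{\mathrm{H}_0}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\rk}{\mathrm{rk}}

\title{Elder-Rule-Staircodes: Tight Size Bounds, Faster Algorithms, and Interval Decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elder-rule-staircode summarizes the zeroth 2-parameter persistent homology $M$ of an $n$-point metric space that carries a real-valued function. Cai, Kim, M\'emoli and Wang bounded its size by $O(n^2)$ and computed it in $O(n^2\log n)$ time, or $O(n^2\alpha(n))$ time in a Euclidean space of fixed dimension. We prove that in $\R^d$, for every fixed $d\ge2$, its worst-case size is $\Theta(n\log n)$. We compute it in $O(n\log^2 n)$ time in the plane, and in $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$ time for $d\ge3$ and any $\delta>0$. For arbitrary metrics we give an optimal $O(n^2)$ algorithm. The same authors showed that, for an injective function, the staircode is the barcode of $M$ whenever $M$ is interval decomposable. We show that every interval summand of $M$ belongs to the staircode, and that $M$ is interval decomposable if and only if a graph connectivity condition holds. This condition is independent of the coefficient field and can be tested in $O(n^2)$ time in $\R^d$.
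\end{abstract}

\section{Introduction}

Data often come with both distances and a function value at each point, as when a point cloud is equipped with a density estimate. Such a triple $\X=(X,d_X,f_X)$ is called an augmented metric space. Single linkage clustering of the sublevel sets of $f_X$ produces a 2-parameter family of partitions, and hence a 2-parameter persistence module $M$. In general $M$ has no barcode.

Cai, Kim, M\'emoli and Wang \cite{CKMW} introduced a substitute, the \emph{elder-rule-staircode}. It assigns to each point the set of parameters at which that point is the oldest in its cluster. They showed that it determines the fibered barcode and the graded Betti numbers of $M$. For injective $f_X$, they proved that it equals the barcode of $M$ if the latter exists \cite[Theorem 4.16]{CKMW}. For $n=|X|$, they bounded its size by $O(n^2)$ and computed it in $O(n^2\log n)$ time, or in $O(n^2\alpha(n))$ time for $X\subset\R^d$, where $\alpha$ is the inverse Ackermann function \cite[Theorem 6.1]{CKMW}. In this paper we strengthen both theorems.

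\paragraph{Our contributions.}
Our main result is that the staircode of a Euclidean point set has near-linear size and can be computed in subquadratic time. For fixed $d\geq 2$ its worst-case size in $\R^d$ is $\Theta(n\log n)$ (Theorem \ref{thm:size}). We compute it in $O(n\log^2n)$ time in the plane and in $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$ time for $d\ge3$. For arbitrary metrics we compute it in $O(n^2)$ time (Theorem \ref{thm:computation}). The last bound is optimal. The planar bound is within a factor $\log n$ of optimal, and for $d\ge3$ the exponent is the one known for a single Euclidean minimum spanning tree \cite{AESW}.

The key is an amortization theorem for the elder rule. Adding one edge to a weighted graph can change the death times of almost all vertices, but any $m$ insertions cause only $O(m\log n)$ changes in total (Theorem \ref{thm:amortized}).

We also determine, for injective $f_X$, exactly when the staircode is a barcode. Call a point \emph{sovereign} if it is still the oldest in its component after all the graphs indexed by its staircase have been superimposed. Every interval summand of $M$ is the staircase of a sovereign point, and $M$ is interval decomposable if and only if all points are sovereign (Theorem \ref{thm:criterion}).

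\paragraph{More on related work.}
Luo, Morozov and Scoccola \cite{LMS} compute the Betti numbers and a minimal presentation of the zeroth homology of a bifiltered graph in log-linear time. On an augmented metric space this is again $O(n^2\log n)$. Eppstein \cite{Epp} maintains a planar minimum spanning tree offline in $O(\log^2n)$ time per update. These two results can be combined to obtain the Betti numbers in the plane in near-linear time. They do not control the staircode, since most of its corners may cancel in the Betti numbers.

Constant conquerors \cite[Theorem 4.10]{CKMW} give a sufficient condition for interval decomposability, which is not necessary. The rooted generators of Alonso and Kerber \cite{AK} give a sufficient condition for an interval summand. For general modules there are linear-algebraic criteria \cite{AL,KR}, and Dey, Jendrysiak and Kerber \cite{DJK} decide interval decomposability in time cubic in the size of a presentation.

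Several of our tools are borrowed. The sparse graph in Section \ref{sec:size} is the cone graph of Yao \cite{Yao}, built in the ordered manner of Bose, Gudmundsson and Morin \cite{BGM}. Our edge update is essentially the merge rule for the triplet merge trees of Smirnov and Morozov \cite{SM}, and our quadratic algorithm is modeled on Sibson's SLINK \cite{Sib}. Potentials built from logarithms of sizes are familiar from \cite{ST85}. The closest precedent for Theorem \ref{thm:amortized} is the $O(m\log n)$ bound on parent changes in mergeable trees \cite{GKSTW}. That bound counts changes in the shape of a tree, and a single such change can alter many elder-rule pairs.

\paragraph{Outline.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:criterion} characterizes interval decomposability, Section \ref{sec:size} bounds the size of the staircode, and Section \ref{sec:algorithm} gives the algorithms. Section \ref{sec:discussion} lists open questions. Two routine arguments are in the appendix.

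\section{Preliminaries}\label{sec:prelim}

Section \ref{sec:modules} recalls the algebraic notions that we need. Section \ref{sec:heights} describes the staircode in terms of weighted graphs. Logarithms are to base 2.

\subsection{Persistence modules and intervals}\label{sec:modules}

Fix a field $\F$. A \emph{persistence module} is a functor from the poset $\R^2$ to finite dimensional $\F$-vector spaces. An \emph{interval} is a nonempty, order-convex and order-connected subset $J\subseteq\R^2$. The module $\F_J$ equals $\F$ on $J$, with identity maps, and is zero elsewhere. A module is \emph{interval decomposable} if it is a direct sum of such modules. The multiset of their intervals is then its \emph{barcode}.

The \emph{generalized rank} $\rk_N(I)$ of a module $N$ over an interval $I$ is the rank of the canonical map $\varprojlim N|_I\to\varinjlim N|_I$. If $N$ is interval decomposable, it equals the number of intervals of the barcode that contain $I$ \cite{KM}.

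\subsection{Staircodes, heights and conquerors}\label{sec:heights}

Let $\X=(X,d_X,f_X)$ be an augmented metric space with $n\ge2$ points. List them as $x_1,\dots,x_n$ so that the values $\sigma_k:=f_X(x_k)$ are nondecreasing. We identify $x_k$ with $k\in[n]:=\{1,\dots,n\}$, and a smaller index means an \emph{older} point. We call $\X$ \emph{injective} if $f_X$ is.

For $\eps\ge0$, let $\K(\sigma,\eps)$ be the graph on $\{x:f_X(x)\le\sigma\}$ that joins the pairs at distance at most $\eps$. For $\eps<0$ it is empty. Put $M:=\hzero(\K;\F)$, so that the components of $\K(\bp)$ form a basis of $M(\bp)$.

\begin{definition}[Elder-rule-staircode \cite{CKMW}]
The \emph{staircode} of $\X$ consists of the sets
\[I_k:=\{\bp\in\R^2: x_k\in\K(\bp)\text{ and $x_k$ is the oldest point of its component}\},\qquad k\in[n].\]
\end{definition}

\paragraph{Heights.}
Let $G$ be a graph on $[n]$ with positive edge weights, and let $G^\eps$ be the spanning subgraph formed by the edges of weight at most $\eps$. Write $\mu_v(\eps)$ for the oldest vertex in the component of $v$ in $G^\eps$. The \emph{height} of $k$ is
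\[h_G(k):=\min\{\eps:\mu_k(\eps)<k\},\qquad \min\emptyset:=\infty.\]
If $\eps=h_G(k)$ is finite, a \emph{conqueror} of $k$ is any older vertex in its component of $G^\eps$. Weighted graphs $G$ and $G'$ are \emph{equivalent} if $G^\eps$ and $(G')^\eps$ have the same components for all $\eps$. Equivalent graphs have the same heights and conquerors.

Let $G_i$ be the spanning subgraph of $G$ formed by the edges with both ends in $[i]$. Let $K$ be the complete graph on $X$ weighted by $d_X$, and put $h_k(i):=h_{K_i}(k)$. This is positive and nonincreasing in $i$, and it is finite exactly when $2\le k\le i$. With $i(\sigma):=|\{x:f_X(x)\le\sigma\}|$ we have
\begin{equation}\label{eq:staircase}
I_k=\{(\sigma,\eps):\sigma\ge\sigma_k,\ 0\le\eps<h_k(i(\sigma))\}.
\end{equation}
Thus $I_k$ is an interval with least element $\bb_k:=(\sigma_k,0)$, and it contains the ray $[\sigma_k,\infty)\times\{0\}$.

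A \emph{step} is a pair $(k,i)$ with $h_k(i)<h_k(i-1)$. The \emph{size} of the staircode is the number of steps. For injective $\X$ this is, up to a constant factor, the total number of corners of the sets $I_k$. To \emph{compute the decorated staircode} means to list all steps, each with its height and a conqueror. That conqueror remains valid until the next step of the same point.

\paragraph{Ordered forests.}
An \emph{ordered forest} is a rooted forest $F$ on $[n]$ in which every non-root $k$ has a parent $c(k)<k$. We write $\eta(k)$ for the weight of the edge from $k$ to $c(k)$, and put $\eta(k)=\infty$ at roots.

\begin{lemma}\label{lem:forest}
In an ordered forest $F$, the vertex $\mu_v(\eps)$ is the first vertex $k$ with $\eta(k)>\eps$ on the path from $v$ to its root. Moreover, $F$ is equivalent to $G$ if and only if $\eta=h_G$ and each $c(k)$ is a conqueror of $k$ in $G$.
\end{lemma}

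\begin{proof}
The component of $v$ in $F^\eps$ is a subtree whose top is the stated vertex, and indices decrease upwards. This proves the first claim. It also gives $h_F=\eta$, and hence the ``only if'' part. Conversely, under the stated conditions each component of $F^\eps$ lies in a component of $G^\eps$. Its top $k$ has $h_G(k)>\eps$, so $k$ is the oldest vertex of that component of $G^\eps$. Hence each component of $G^\eps$ contains only one component of $F^\eps$.
\end{proof}

\section{Elder-rule-staircodes and interval decomposability}\label{sec:criterion}

In this section we show that the interval decomposability of $M$ is a connectivity property. We state the criterion, illustrate it, and then prove it.

\begin{definition}[Sovereign points]
Let $\X$ be injective, and let $U_k$ be the union of the graphs $\K(\bp)$ over all $\bp\in I_k$. The point $x_k$ is \emph{sovereign} if it is the oldest point of its component in $U_k$.
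\end{definition}

By \eqref{eq:staircase}, the graph $U_k$ has vertex set $X$, and for $a<b$ it contains the edge $x_ax_b$ exactly when
\begin{equation}\label{eq:union}
d_X(x_a,x_b)<h_k(\max(b,k)).
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\X$ be injective.
\begin{enumerate}[label=(\alph*)]
\item If $\F_J$ is a direct summand of $M$, then $J=I_k$ for some sovereign point $x_k$.
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is interval decomposable;
\item $M\cong\bigoplus_{k=1}^n\F_{I_k}$;
\item every point of $X$ is sovereign;
\item $\rk_M(I_k)=|\{j:I_j\supseteq I_k\}|$ for every $k$.
\end{enumerate}
\end{enumerate}
In particular, the interval decomposability of $M$ does not depend on $\F$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is \cite[Theorem 4.16]{CKMW}.

\begin{remark}
In \cite[Section 7]{CKMW} it is asked how the staircode relates to the generalized persistence diagram, which is the M\"obius inverse of $\rk_M$ \cite{KM}. If the two coincide, then (iv) holds. So for injective $\X$ they coincide precisely when $M$ is interval decomposable.
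\end{remark}

\begin{example}
Let $x_1,\dots,x_4$ be the points $0,10,4,7$ of the real line, with $f_X(x_k)=k$. Then $h_2(3)=6$ and $h_2(4)=4$. By \eqref{eq:union}, $U_2$ contains the path $x_2x_4x_3x_1$. So $x_2$ is not sovereign, and $M$ is not interval decomposable over any field.
\end{example}

\begin{example}[Injectivity is needed]\label{ex:field}
Let $f_X$ be $0$ on $x_1,\dots,x_4$, be $1$ on $y,y'$, and be $2$ on $z,z'$. Give distance $5$ to the pairs $x_1x_2,x_3x_4$, distance $4$ to $yx_1,yx_3,y'x_2,y'x_4$, distance $3$ to $zx_1,zx_4,z'x_2,z'x_3$, and distance $6$ to all other pairs. Then $M$ is interval decomposable if and only if $\operatorname{char}\F\ne2$ (proof in Appendix \ref{app:example}).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a) For a module $N$, let $N_{\le k}$ be the submodule generated by $N(\bb_1),\dots,N(\bb_k)$, with $N_{\le0}=0$. This construction respects direct sums. By injectivity, $M(\bb_j)$ has basis $[x_1],\dots,[x_j]$. Hence $M_{\le k}(\bp)$ is spanned by the components of $\K(\bp)$ that meet $\{x_1,\dots,x_k\}$. It follows that
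\[M_{\le n}=M\qquad\text{and}\qquad M_{\le k}/M_{\le k-1}\cong\F_{I_k},\]
the quotient being generated by $[x_k]$.

Let $N=\F_J$ be a summand of $M$. Then $N=N_{\le n}$, so every point of $J$ lies above some $\bb_j\in J$. Let $k$ be the least index with $\bb_k\in J$. Since the $\bb_j$ form a chain, $\bb_k$ is the least element of $J$. Thus $N_{\le k}=N$ and $N_{\le k-1}=0$, so $N$ is a summand of $M_{\le k}/M_{\le k-1}\cong\F_{I_k}$. It contains the generator at $\bb_k$, and therefore $J=I_k$.

Let $\pi:M\to\F_{I_k}$ be the projection. Let $\varphi(j)\in\F$ be the value of $\pi$ on $[x_j]$ at the grade $\bb_{\max(j,k)}\in I_k$. By naturality, $\pi_{\bp}[x_j]=\varphi(j)$ whenever $\bp\in I_k$ and $x_j\in\K(\bp)$. So $\varphi$ is constant on the components of $U_k$. For $j<k$ we have $\varphi(j)=0$, because $[x_j]$ comes from the grade $\bb_j\notin I_k$. Since $\pi$ is onto at $\bb_k$, we get $\varphi(k)\ne0$. Hence $x_k$ is sovereign.

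(b) \emph{(i)$\Rightarrow$(iii).} By (a), the barcode consists of staircases of sovereign points. We have $\dim M(\bb_k)=k$, and $\bb_k\in I_j$ exactly when $j\le k$. So every $I_k$ occurs exactly once.

\emph{(iii)$\Rightarrow$(ii).} Let $D_k$ be the component of $x_k$ in $U_k$. For $\bp\in I_k$, each component $C$ of $\K(\bp)$ is either contained in $D_k$ or disjoint from it. Put $\pi^k_{\bp}(C)=1$ in the first case and $\pi^k_{\bp}(C)=0$ in the second. For $\bp\notin I_k$ put $\pi^k_{\bp}=0$.

We check that $\pi^k:M\to\F_{I_k}$ is natural along $\bp\le\bq$. This is immediate if $\bq\notin I_k$ or if both grades lie in $I_k$. If $\bq\in I_k$ and $\bp\notin I_k$, then $\bp\not\ge\bb_k$, so all vertices of $\K(\bp)$ are older than $x_k$. By sovereignty none of them is in $D_k$, and both composites vanish.

Now fix $\bp$. The components of $\K(\bp)$ are indexed by the $j$ with $\bp\in I_j$, where $C_j$ has oldest point $x_j$. For such indices, $\pi^k_{\bp}(C_k)=1$ and $\pi^k_{\bp}(C_j)=0$ if $j<k$. So $(\pi^k)_k:M\to\bigoplus_k\F_{I_k}$ is unitriangular at every grade, and is an isomorphism.

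\emph{(ii)$\Rightarrow$(i)} is trivial, and \emph{(ii)$\Rightarrow$(iv)} was recalled in Section \ref{sec:modules}.

\emph{(iv)$\Rightarrow$(iii).} The limit of $M|_{I_k}$ is $M(\bb_k)$. For each vertex or edge of $U_k$, the grades in $I_k$ at which it is present have a least element. So the colimits over $I_k$ of the chain groups of $\K$ are the chain groups of $U_k$. As colimits commute with cokernels, the colimit of $M|_{I_k}$ is $\hzero(U_k)$. Thus $\rk_M(I_k)$ is the number of $j\le k$ such that $x_j$ is the oldest point of its component in $U_k$. Each such $j$ satisfies $I_j\supseteq I_k$. By (iv), these are all the indices with $I_j\supseteq I_k$, so $k$ is one of them.
\end{proof}

\section{The size of elder-rule-staircodes}\label{sec:size}

In this section we determine the worst-case size of the staircode. Section \ref{sec:amortized} treats edge insertions in arbitrary graphs, and Section \ref{sec:euclid} applies the result to point sets. Injectivity is not assumed.

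\begin{theorem}\label{thm:size}
The largest size of the staircode of an $n$-point augmented metric space is $\binom n2$. For subsets of Euclidean space $\R^d$, with $d\ge2$ fixed, the largest size is $\Theta(n\log n)$.
\end{theorem}

\subsection{The elder rule under edge insertions}\label{sec:amortized}

\begin{theorem}\label{thm:amortized}
Insert $m$ weighted edges, one at a time, into the edgeless graph on $[n]$. The total number of times that a vertex changes its height is at most $m(6\log n+2)$.
\end{theorem}

\begin{remark}[Ties]\label{rem:ties}
We may assume that the weights are distinct. Indeed, sort the edges, breaking ties arbitrarily, and replace each weight by its rank. The height of $k$ is the minimum, over paths from $k$ to an older vertex, of the largest weight on the path. So the true height is the image of the new height under the nondecreasing map from ranks to weights. Every change of a true height is therefore a change of the new height. Also, conquerors for the ranks are conquerors for the true weights.
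\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:amortized}]
Call an edge $e$ of the current graph \emph{merging} if its ends lie in different components of the subgraph of strictly lighter edges. Name these components $A(e)$ and $B(e)$ so that $\min A(e)<\min B(e)$. A vertex $k$ has height equal to the weight of $e$ exactly when $e$ is merging and $k=\min B(e)$. We give each merging edge the potential
\[\phi(e):=2\log|A(e)|+\log|B(e)|\in[0,3\log n].\]
An edge that is not merging never becomes merging after further insertions.

Consider the insertion of an edge $uv$ of weight $w$, which turns $G$ into $G'$. Let $\Delta$ be the total change of $\phi$ over the edges that are merging in both graphs. We will prove that
\begin{equation}\label{eq:amortized}
|\{k:h_{G'}(k)\ne h_G(k)\}|\le\Delta+3\log n+2.
\end{equation}
The changes of the potential of any one edge telescope, so the values of $\Delta$ sum to at most $3m\log n$. Hence \eqref{eq:amortized} implies the theorem.

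Below, components and the functions $\mu_u,\mu_v$ refer to $G$ unless we say otherwise. Let $w^*\le\infty$ be the least $\eps$ at which $u$ and $v$ are connected in $G^\eps$. If $w^*<w$, no component changes at any scale and \eqref{eq:amortized} holds. So assume $w<w^*$.

The components of $(G')^\eps$ differ from those of $G^\eps$ only for $\eps\in[w,w^*)$. There the components of $u$ and $v$ are united, and exactly one vertex ceases to be the oldest of its component, namely
\[\lambda(\eps):=\max(\mu_u(\eps),\mu_v(\eps)).\]
So the vertices whose height changes are the values of $\lambda$ on $[w,w^*)$. The function $\lambda$ is a nonincreasing, right-continuous step function. Let $\eps_1<\dots<\eps_r$ be its jumps in $(w,w^*)$. The left side of \eqref{eq:amortized} equals $r+1$.

\subparagraph{Claim 1.} \emph{If $e$ is merging in both graphs and its weight $t$ is not one of the $\eps_j$, then $\phi(e)$ does not decrease.}

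Let $k=\min B(e)$ in $G$, so that $h_G(k)=t$. Suppose that the height of $k$ changes. Then $w<t\le w^*$, and $\lambda=k$ just below $t$. If $t=w^*$, then $e$ joins the components of $u$ and $v$, so it is not merging in $G'$. If $t<w^*$, then $\lambda(t)\ne k$, so $t$ is a jump. Both cases are excluded, and thus $k=\min B(e)$ in $G'$ as well. The two sides of $e$ therefore keep their names, and each can only grow. \hfill$\square$

\medskip
We turn to the jumps. Let $L_j$ and $W_j$ be the two components that contain $u$ and $v$ just below $\eps_j$, named so that $\min W_j<\min L_j$. Since $\lambda$ drops at $\eps_j<w^*$, the edge $e_j$ of weight $\eps_j$ joins $L_j$ to a third component $D_j$ with $\min D_j<\min L_j$. In $G$ we have $A(e_j)=D_j$ and $B(e_j)=L_j$. In $G'$ the edge $e_j$ is still merging, and its sides are $D_j$ and $L_j\cup W_j$. Let $\Delta_j$ be the change of $\phi(e_j)$. Put
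\[N_j:=|L_j|+|W_j|,\qquad N_{r+1}:=n,\qquad \tau_j:=\log(N_{j+1}/N_j).\]
Then $N_{j+1}\ge N_j+|D_j|$, so $\tau_j\ge0$, and $\sum_j\tau_j\le\log n$. Say that $j$ has \emph{type I} if $\min W_j<\min D_j$, and \emph{type II} otherwise.

\subparagraph{Claim 2.} \emph{If $j$ has type I, then $\Delta_j\ge2-2\tau_j$.}

In $G'$ we have $A(e_j)=L_j\cup W_j$ and $B(e_j)=D_j$. Hence
\[\Delta_j=\log\frac{N_j^2\,|D_j|}{|D_j|^2\,|L_j|}\ge\log\frac{N_j}{|D_j|}\ge\log\frac{4N_j^2}{N_{j+1}^2}=2-2\tau_j,\]
where we used $N_{j+1}^2\ge(N_j+|D_j|)^2\ge4N_j|D_j|$. \hfill$\square$

\subparagraph{Claim 3.} \emph{If $j$ has type II, then $\Delta_j\ge0$. If $i<j$ are consecutive among the indices of type II, then $\Delta_i+\Delta_j\ge2-(\tau_i+\dots+\tau_{j-1})$.}

For type II we have $A(e_j)=D_j$ in both graphs, so $\Delta_j=\log(N_j/|L_j|)\ge0$. Now consider which of $u$ and $v$ lies in the component of $\lambda(\eps)$. This does not change between jumps, nor at a jump of type I. It does change at a jump of type II. So it changes exactly once between just below $\eps_i$ and just below $\eps_j$, which gives $L_i\subseteq W_j$. Therefore $N_j\ge|L_i|+|L_j|$, and
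\[\Delta_i+\Delta_j=\log\frac{N_j^2}{|L_i||L_j|}-\log\frac{N_j}{N_i}\ge2-(\tau_i+\dots+\tau_{j-1}).\tag*{$\square$}\]

Suppose there are $r_1$ indices of type I and $r_2$ of type II. Group the latter into disjoint consecutive pairs, leaving at most one over. The index ranges of these pairs are disjoint, so the three claims give
\[\Delta\ge(2r_1-2\log n)+(r_2-1-\log n)\ge r-1-3\log n.\]
This is \eqref{eq:amortized}.
\end{proof}

\subsection{Euclidean point sets}\label{sec:euclid}

Call a spanning subgraph $G\subseteq K$ a \emph{certificate} for $\X$ if $G_i$ is equivalent to $K_i$ for every $i$.

Let $X\subset\R^d$ with $d$ fixed. Cover $\R^d$ by a constant number of simplicial cones with apex $0$, such that any two vectors in one cone make an angle of at most $\pi/4$. For every $i$ and every cone $C$, join $x_i$ to a nearest point of $\{x_1,\dots,x_{i-1}\}\cap(x_i+C)$, if this set is nonempty. The result is an \emph{ordered Yao graph} $Y$, and it has $O(n)$ edges. The next lemma is the usual argument for cone graphs \cite{Yao,BGM}.

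\begin{lemma}\label{lem:yao}
The graph $Y$ is a certificate for $\X$.
\end{lemma}

\begin{proof}
It suffices to show that for $j<i$ and $R=|x_i-x_j|$, the points $x_i$ and $x_j$ are connected in $Y_i^R$. We use induction on the finitely many distances $R$. Choose a cone $C$ with $x_j\in x_i+C$, and let $y$ be the point joined to $x_i$ for this cone. Then $0<s:=|x_i-y|\le R$. If $y=x_j$ we are done. Otherwise
\[|y-x_j|^2\le s^2+R^2-\sqrt2\,sR<R^2.\]
Both $y$ and $x_j$ are older than $x_i$, so by induction they are connected in $Y_i^R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Every step $(k,i)$ has $2\le k\le i$, so there are at most $\binom n2$ steps. For the metric $d_X(x_a,x_b)=1+1/\max(a,b)$, $a\neq b$, we have $h_k(i)=1+1/i$ whenever $2\le k\le i$. This attains the bound.

Let $X\subset\R^d$. Insert the edges of $Y$ in the order of their younger ends. The resulting sequence of graphs passes through $Y_1,\dots,Y_n$. By Lemma \ref{lem:yao} and Theorem \ref{thm:amortized}, there are $O(n\log n)$ steps.

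For the lower bound we build a comb in the plane. Let $N=2^q$. For $0\le s<N$, let $\rho(s)$ be obtained by reversing the $q$ binary digits of $s$, and put $H_s:=\frac52-\frac{\rho(s)}{2N}\in(2,\frac52]$. Take the $3N-1$ points
\[y_s=(4s,H_s),\quad p_s=(4s,0)\quad(0\le s<N),\qquad z_s=(4s-2,0)\quad(1\le s<N).\]
Order them as follows, and let $f_X$ be the position in this order. First come the $y_s$, by increasing $\rho(s)$. Then come the $p_s$. Last come the $z_s$, by increasing exponent of $2$ in $s$. The only pairs at distance at most $\frac52$ are $y_sp_s$, at distance $H_s$, and $z_sp_{s-1}$ and $z_sp_s$, at distance $2$.

For $1\le j\le q$, consider the moment when exactly the $z_s$ with $2^j\nmid s$ are present. At scales in $[2,\frac52]$, the $p_s$ are then connected in blocks $a2^j\le s<(a+1)2^j$. On each block, $\rho$ runs through a full residue class modulo $2^{q-j}$ in $\{0,\dots,N-1\}$. Let $\rho(s)\ge N/2$. The points older than $y_s$ are the $y_t$ with $H_t>H_s$. The lowest of these in the block of $s$ has $\rho(t)=\rho(s)-2^{q-j}$. So the height of $y_s$ at this moment is $H_s+2^{-j-1}$.

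Each of these $N/2$ points thus takes at least $q$ different finite heights, and there are at least $qN/2$ steps. For general $n$, take the largest $N$ with $3N-1\le n$ and add arbitrary younger points.
\end{proof}

\section{Computation and Algorithms}\label{sec:algorithm}

We work in the real RAM model and assume that a distance can be evaluated in constant time.

\subsection{Algorithms}

\begin{theorem}\label{thm:computation}
Let $\X$ be an augmented metric space with $n$ points. Fix $d$ and $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item The decorated staircode can be computed in $O(n^2)$ time.
\item If $X\subset\R^d$ with the Euclidean distance, it can be computed in $O(n\log^2n)$ time for $d\le2$, and in $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$ time for $d\ge3$.
\item After $O(n\log n)$ further time, and with $O(n)$ further space, the barcode $B^L$ of $M|_L$ can be reported in $O(|B^L|\log n)$ time for any line $L$ of positive slope.
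\item If $\X$ is injective, the interval decomposability of $M$ can be decided in $O(n^3)$ time, and in $O(n^2)$ time if $X\subset\R^d$.
\end{enumerate}
\end{theorem}

Both algorithms for the staircode maintain an ordered forest equivalent to the current graph. By Lemma \ref{lem:forest}, this forest displays all heights and a conqueror for each. We prove (a) first, and then give the two ingredients of (b).

\begin{proof}[Proof of Theorem \ref{thm:computation} (a)]
Start with the edgeless forest. For $i=2,\dots,n$, suppose that $F=(c,\eta)$ is equivalent to $K_{i-1}$, and do the following.
\begin{description}
\item[(Step 1)] Set $t_j\gets d_X(x_i,x_j)$ for $j\le i$.
\item[(Step 2)] For $j=i-1,\dots,2$, set $t_{c(j)}\gets\min\{t_{c(j)},\max(t_j,\eta(j))\}$.
\item[(Step 3)] For $j=2,\dots,i-1$, set $t_j\gets\min\{t_j,\max(t_{c(j)},\eta(j))\}$.
\item[(Step 4)] For $k=2,\dots,i$, let $j<k$ minimize $t_j$. If $\max(t_k,t_j)<\eta(k)$, set $\eta(k)\gets\max(t_k,t_j)$ and $c(k)\gets j$, and report the step $(k,i)$.
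\end{description}
The graph $K_i$ is equivalent to $F$ together with the star that joins $i$ to $[i-1]$. In this graph, a simple path starting at $i$ uses one star edge, then ascends in $F$, and then descends. Step 2 accounts for the ascents and Step 3 for the descents. So afterwards $t_j$ is the least scale at which $i$ and $j$ are connected in $K_i$.

A path from $k$ to an older vertex either stays in $F$ or meets $i$. Hence
\[h_k(i)=\min\Bigl\{h_k(i-1),\ \max\bigl(t_k,\min_{j<k}t_j\bigr)\Bigr\}.\]
If the height drops, the minimizing $j$ is a conqueror. Otherwise the old conqueror remains one. By Lemma \ref{lem:forest}, the updated forest is equivalent to $K_i$. With a running minimum in Step 4, each iteration takes $O(n)$ time.
\end{proof}

\begin{proposition}\label{prop:sparse}
From a certificate with $m$ edges, the decorated staircode can be computed in $O(m\log^2n)$ time.
\end{proposition}

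\begin{proof}
Note that $n-1\le m\le\binom n2$. Replace the weights by ranks as in Remark \ref{rem:ties}, and insert the edges in the order of their younger ends. Suppose that $F$ is equivalent to the current graph. To insert a \emph{pending} edge $uv$ of weight $w$, we use the following rule (cf.\ \cite{SM}).
\begin{description}
\item[(Step 1)] Find $a=\mu_u(w)$ and $b=\mu_v(w)$ in $F$. If $a=b$, stop. Otherwise exchange the names, if necessary, so that $a<b$.
\item[(Step 2)] Save $w'=\eta(b)$ and, if it exists, $c'=c(b)$. Set $c(b)\gets a$ and $\eta(b)\gets w$.
\item[(Step 3)] If $w'=\infty$, stop. Otherwise return to Step 1 with the pending edge $ac'$ of weight $w'$.
\end{description}
The forest stays ordered. We claim that $F$ together with the pending edge stays in the same equivalence class. The ends of the pending edge are joined to $a$ and $b$ by forest edges of weight at most $w$. So the pending edge is redundant if $a=b$, and otherwise it may be replaced by $ab$ with weight $w$. By Lemma \ref{lem:forest}, $w'>w$. In the presence of $ab$, the edge $bc'$ of weight $w'$ may therefore be replaced by $ac'$ with weight $w'$. This proves the claim.

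The pending weight increases from round to round, and a vertex is altered only if its value of $\eta$ exceeds that weight. So during one insertion each vertex is altered at most once, and its value of $\eta$ then strictly drops. The procedure therefore stops, with $F$ equivalent to the new graph. The number of rounds is at most one more than the number of heights that change. By Theorem \ref{thm:amortized}, there are $O(m\log n)$ rounds in total.

We store $F$ as a link-cut tree \cite{ST83,ST85}. This structure links, cuts, and exposes the path from a vertex to its root as a search tree, each in $O(\log n)$ amortized time. If the search trees store subtree maxima of $\eta$, the first vertex with $\eta>w$ on an exposed path is found within the same bound. So a round costs $O(\log n)$ amortized time.

Once all edges with younger end $i$ are inserted, we inspect the vertices that they altered. We report a step $(k,i)$ for each one whose true height has dropped.
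\end{proof}

\begin{lemma}\label{lem:build}
An ordered Yao graph can be built within the time bounds of Theorem \ref{thm:computation} (b).
\end{lemma}

This follows from known nearest neighbor structures; see Appendix \ref{app:yao}.

\begin{proof}[Proof of Theorem \ref{thm:computation} (b)--(d)]
Part (b) follows from Lemmas \ref{lem:yao} and \ref{lem:build} and Proposition \ref{prop:sparse}.

(c) By \cite[Theorem 3.7]{CKMW}, $B^L$ consists of the nonempty sets $L\cap I_k$. The line always meets $I_1$. View $L$ as an increasing function of $\sigma$. For $k\ge2$, we claim that $L$ meets $I_k$ exactly when $L(\sigma_k)<h_k(i(\sigma_k))$. Necessity follows from \eqref{eq:staircase} and monotonicity. Conversely, if the inequality holds, then either $(\sigma_k,L(\sigma_k))\in I_k$, or $L(\sigma_k)<0$ and $L$ crosses the ray $[\sigma_k,\infty)\times\{0\}\subseteq I_k$.

So the relevant $k$ are found by one halfplane query on the $n-1$ points $(\sigma_k,h_k(i(\sigma_k)))$. The structure of \cite{CGL} uses $O(n)$ space and $O(n\log n)$ preprocessing time, and reports the $s$ points of a halfplane in $O(\log n+s)$ time. For each reported $k$, a binary search among its steps finds where $L$ leaves $I_k$.

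(d) Compute the staircode, and let $G$ be a certificate with $m$ edges. Keeping only the edges of $G$ preserves the components of every $\K(\bp)$, and hence those of $U_k$. For each $k$, tabulate $h_k$, select the edges of $G$ that satisfy \eqref{eq:union}, and search the resulting graph from $x_k$. This decides in $O(m)$ time whether $x_k$ is sovereign. Now apply Theorem \ref{thm:criterion}, with $G=K$ in general and $G=Y$ in $\R^d$.
\end{proof}

\subsection{Comparison with other algorithms}

Table \ref{tab:compare} lists the earlier and the new bounds. By Theorem \ref{thm:size}, writing down the staircode can take $\Omega(n^2)$ time for general metrics and $\Omega(n\log n)$ time in the plane. The final heights $h_2(n),\dots,h_n(n)$ are the edge lengths of a minimum spanning tree of $X$. So for $d\ge3$, a smaller exponent in Theorem \ref{thm:computation} (b) would compute these lengths faster than the algorithm of \cite{AESW}.

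\begin{table}[ht]
\centering
\caption{Worst-case bounds for $n$ points and fixed $d$. Here $P\ge n$ is the number of generators and relations in a presentation of $M$.}\label{tab:compare}
\smallskip
\begin{tabular}{@{}lll@{}}
\hline
 & Earlier & This paper\\ \hline
Size in $\R^d$, $d\ge2$ & $O(n^2)$ \cite{CKMW} & $\Theta(n\log n)$\\
Time, any metric & $O(n^2\log n)$ \cite{CKMW} & $\Theta(n^2)$\\
Time in $\R^2$ & $O(n^2\alpha(n))$ \cite{CKMW} & $O(n\log^2n)$\\
Time in $\R^3$ and $\R^4$ & $O(n^2\alpha(n))$ \cite{CKMW} & $O(n^{4/3+\delta})$\\
Time in $\R^d$, $d\ge5$ & $O(n^2\alpha(n))$ \cite{CKMW} & $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$\\
Decomposability test in $\R^d$ & $O(P^3)$ \cite{DJK} & $O(n^2)$\\ \hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

We leave the following questions open.

\begin{enumerate}[wide,labelindent=0pt]
\item \textbf{The last logarithm.} Can the planar staircode be computed in $O(n\log n)$ time? Both Proposition \ref{prop:sparse} and Lemma \ref{lem:build} would have to be improved or avoided. Since $h_k(k)$ is the distance from $x_k$ to its nearest older point, the question contains an offline form of incremental nearest neighbor search.

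\item \textbf{Faster tests.} We examine the graphs $U_k$ one at a time. Can the sovereignty of all points of a Euclidean point set be decided in near-linear time?

\item \textbf{Ties.} Example \ref{ex:field} shows that any criterion for non-injective $f_X$ must involve the field. Which sets of characteristics can occur as those for which $M$ is interval decomposable?
\end{enumerate}

\appendix

\section{Missing details from Section \ref{sec:criterion}}\label{app:example}

\begin{proof}[Details from Example \ref{ex:field}]
All distances lie in $[3,6]$, so $d_X$ is a metric. Present $M$ with the points as generators and the edges as relations. Replace the generators $y,y',z,z'$ by $y-x_1$, $y'-x_2$, $z-x_1$, $z'-x_2$. This splits off four interval modules. The remaining summand $M'$ is generated at $(0,0)$ by $x_1,\dots,x_4$. Its relations are the planes
\[R_0=\langle x_1-x_2,x_3-x_4\rangle,\quad R_1=\langle x_1-x_3,x_2-x_4\rangle,\quad R_2=\langle x_1-x_4,x_2-x_3\rangle\]
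at the incomparable grades $(0,5)$, $(1,4)$, $(2,3)$, and their 3-dimensional sum at $(0,6)$. By the Krull--Schmidt theorem, $M$ is interval decomposable if and only if $M'$ is. This happens exactly when $\F^4$ has a basis such that each $R_i$ is spanned by a subset of it.

If $\operatorname{char}\F\ne2$, the vectors $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$ form such a basis. If $\operatorname{char}\F=2$, the three distinct planes all contain $(1,1,1,1)$. But three distinct coordinate planes in a 3-dimensional space meet only in $0$, so no such basis exists.
\end{proof}

\section{Missing details from Section \ref{sec:algorithm}}\label{app:yao}

\begin{proof}[Proof of Lemma \ref{lem:build}]
We treat each cone $C$ separately, and regard a subset of the line as planar.

Let $d=2$. After a symbolic rotation of the cones, no two points span a line parallel to a cone boundary. The oriented Voronoi diagram of $N$ sites partitions the points $x$ of the plane according to their nearest site in $x+C$. It is a polygonal subdivision of size $O(N)$ and can be built in $O(N\log N)$ time \cite{CHT}; see also \cite{FS}. Point location \cite{Kir} then answers a query in $O(\log N)$ time. We build this structure for every dyadic block of indices, in $O(n\log^2n)$ total time. Each set $[i-1]$ is a union of $O(\log n)$ blocks, so the neighbor of $x_i$ is found in $O(\log^2n)$ time.

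Let $d\ge3$, and put $\ell=\lceil d/2\rceil$ and $\gamma=2-2/(\ell+1)$. For any $\delta'>0$ and $N\le s\le N^\ell$, one can preprocess $N$ points of $\R^d$ in $O(s^{1+\delta'})$ time so that a nearest neighbor query takes $O(N^{1+\delta'}/s^{1/\ell})$ time \cite{AM}. With $s=N^\gamma$ and $\delta'$ small, at most $N$ queries among at most $N$ points cost $O(N^{\gamma+\delta/2})$ in total.

The cone $C$ is defined by $d$ linear inequalities. So the condition ``$j<i$ and $x_j\in x_i+C$'' is a dominance relation in $d+1$ coordinates. A range tree \cite[Chapter 5]{BCKO} expresses the set of these pairs $(i,j)$ as a union of products $Q_a\times P_a$ with
\[\textstyle\sum_a(|Q_a|+|P_a|)=O(n\log^{d+1}n),\]
in time of the same order. For each $a$, we find a nearest point of $P_a$ for every point of $Q_a$, and for each $i$ we keep the best answer. Since $|Q_a|+|P_a|\le2n$, the total time is $O(n^{\gamma-1+\delta/2}\cdot n\log^{d+1}n)=O(n^{\gamma+\delta})$.
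\end{proof}

\end{document}
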